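# Ants find optimal transport networks on every finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ants process of Kious, Mailler and Schapira is a sequence of random walks, each of which reinforces the path it has found. Mailler and Varin ran it with two nests in the hope of producing optimal transport networks. They found no optimality in the limit, and asked whether a version with many cities could do better. We show that it can, provided the reinforcement depends on the direction in which edges are crossed. We study two such rules, on every finite connected graph and for arbitrary traffic between any number of cities. The normalised weights converge almost surely, and the mean duration of a round trip converges to the smallest value that any choice of weights allows. The first rule also solves generic Monge–Kantorovich problems, and for this rule we determine the growth exponent of every edge.

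## 1 Introduction

In the ants process of Kious, Mailler and Schapira [KMS1], walkers go one after another from a nest to a source of food. Each adds one unit of weight to the edges of its loop-erased path. On series-parallel graphs, the edges that keep a positive share of the weight are exactly those on geodesics.

Living systems also solve a harder problem. Given many food sources, the slime mould physarum builds a network that compares well with a real railway [T+]. Mailler and Varin [MV] investigated whether reinforced random walks can account for this. They proved that the two-nest ants process converges on triangles whose sides are series-parallel graphs, but could not identify anything that the limit optimises. They then asked whether ants travelling between random pairs of cities would be a better model.

We give a positive answer on all finite graphs, with a precise meaning for "optimal": *the ants minimise their own mean commute time*. We keep the random walks of [MV] and change the reinforcement. In the spirit of [IJNT, M+], crossings of an edge in opposite directions count with opposite signs. No ant measures the length of its path.

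### 1.1 Two multi-city ants processes

Let $G=(V,E)$ be a finite connected graph with $m$ edges, possibly with multiple edges. Each edge has a reference orientation $e=(e^-,e^+)$, which has no effect on the weights. There are $K$ types of ants. Type $k$ has a nest $N_k$, a destination $F_k\ne N_k$ and a frequency $\alpha_k>0$, where $\sum_k\alpha_k=1$. Given positive weights $W(n)=(W_e(n))_{e\in E}$, the $(n+1)$-th ant behaves as follows.

(a) It has type $k$ with probability $\alpha_k$, independently of the past.

(b) It walks from $N_k$ until it hits $F_k$, choosing each edge with probability proportional to its weight.

(c) Its path $\gamma$ is the loop-erasure used in [KMS1, MV]. This path is traced back from $F_k$ by leaving each vertex through the edge by which the walk first entered it.

We orient $\gamma$ from $N_k$ to $F_k$. We let $\gamma_e$ be the number of its steps along $e$ from $e^-$ to $e^+$, minus the number in the other direction.

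**The net-flow process.** Type $k$ has a *scent* $u_k\in\mathbb R^d\setminus\{0\}$. Writing $|\cdot|$ for the Euclidean norm, we set
$$J_e(0)=0,\qquad J_e(n+1)=J_e(n)+\gamma_e u_k,\qquad W_e(n)=1+|J_e(n)|.$$
For this process we also allow a *memoryless* version, in which step (c) is skipped and $\gamma$ is the whole trajectory.

**The round-trip process.** Here each edge stores one integer $Z_e$, which records neither types nor directions. After reaching $F_k$, the ant returns to $N_k$ by an independent walk with the same weights. Let $\gamma'$ be the loop-erased path of this walk, oriented from $F_k$ to $N_k$. We set
$$Z_e(0)=1,\qquad Z_e(n+1)=\max\big(1,\,Z_e(n)-\gamma_e\gamma'_e\big),\qquad W_e(n)=\sqrt{Z_e(n)}.$$
Thus an edge used on both legs gains one unit if the ant retraces it, and loses one if the ant crosses it twice in the same direction.

**Remark.** In a series-parallel graph, all simple paths from the source to the sink cross a given edge in the same direction. On such graphs, the loop-erased net-flow process with $K=d=1$ and $u_1=1$ is exactly the process of [KMS1].

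### 1.2 Main results

For $f\in(\mathbb R^d)^E$ and $v\in(\mathbb R^d)^V$, let
$$\operatorname{div}f(x)=\sum_{e^-=x}f_e-\sum_{e^+=x}f_e,\qquad (\nabla v)_e=v(e^-)-v(e^+).$$
Then $\langle f,\nabla v\rangle=\langle\operatorname{div}f,v\rangle$. The *demand* is
$$b=\sum_k\alpha_k(\mathbf 1_{N_k}-\mathbf 1_{F_k})\,u_k .$$

**Definition 1.1.** A *flow* is an $f\in(\mathbb R^d)^E$ with $\operatorname{div}f=b$. It is *optimal* if it minimises the cost $\sum_e|f_e|$, and we call the minimum $\mathrm{Opt}$. An *optimal network* is a vector $(|f_e|)_{e\in E}$ with $f$ optimal. We let $E^*$ be the set of edges used by at least one optimal flow.

**Definition 1.2.** The *value* of a gradient $h=\nabla v$ is $\operatorname{val}(h)=\langle b,v\rangle$. A gradient is a *certificate* if $\max_e|h_e|\le1$ and $\operatorname{val}(h)=\mathrm{Opt}$. A certificate $h$ is *tight* if every certificate $h'\neq h$ satisfies
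$$\max\{|h'_e|:h'_e\ne h_e\}>\max\{|h_e|:h'_e\ne h_e\}.$$

There is clearly at most one tight certificate. It is the certificate whose slopes $|h_e|$, listed in decreasing order, are lexicographically smallest. We use the following hypothesis.

**(H)** If $A\subset V$ contains exactly one of $N_k,F_k$ for some $k$, then $\sum_{x\in A}b(x)\ne0$.

**Theorem 1.3.** *Assume (H). Then a tight certificate $h^*$ exists, and both versions of the net-flow process almost surely satisfy the following.*

**(i)** *$J(n)/n$ converges to an optimal flow. In particular, $W(n)/n$ converges to a (possibly random) optimal network $\chi$.*

**(ii)** *$\chi_e>0$ if and only if $e\in E^*$.*

**(iii)** *For every edge $e$, $\ \log W_e(n)/\log n\to|h^*_e|$.*

We call *multi-city scents* the choice $d=K$ and $u_k=\mathbf e_k/\sqrt{\alpha_k}$, where $(\mathbf e_k)$ is the standard basis. The cost of an edge is then the root mean square of the net traffic of the different types. This rewards the sharing of roads.

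**Theorem 1.4.** *In the round-trip process, $W(n)/\sqrt n$ converges almost surely to an optimal network $\chi$ for the multi-city scents. Moreover, $\chi_e>0$ if and only if $e\in E^*$.*

For $w\in(0,\infty)^E$, let $\tau(w)$ be the expected number of steps that an ant of random type needs to go to its destination and back, when the weights are $w$.

**Corollary 1.5.** *Consider the round-trip process, or the net-flow process with multi-city scents. For every finite connected graph and every choice of $(N_k,F_k,\alpha_k)_{k\le K}$, almost surely,*
$$\tau(W(n))\to\inf_{w\in(0,\infty)^E}\tau(w)=2\,\mathrm{Opt}^2 .$$

We make three remarks on the scope of these results.

- Hypothesis (H) holds whenever the scents are linearly independent. It holds when all types have the same scent and the same destination. For any scents, it holds for $\alpha$ outside a finite union of hyperplanes.
- Suppose that $d=1$ and $u_k=1$ for all $k$. Then $\mathrm{Opt}$ is the Wasserstein-1 distance between the laws of the nest and of the destination, so the ants solve the Monge–Kantorovich problem.
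- Theorem 1.3 fails without (H). Take a single edge, and two equally frequent types that have the same scent and travel in opposite directions. Then $J$ is a simple random walk, and the limit in (iii) does not exist.

**Ideas of the proof.** The ODE method alone cannot give Theorem 1.3. Every subgraph that connects the cities carries an equilibrium. Whether the process leaves this equilibrium is decided by edges of weight $o(n)$, which the ODE does not see.

We rank the edges by weight and argue by induction on the rank. The heavier edges fix boundary values for the electrical potential on the lighter ones. The growth rate of the lighter edges then behaves like a Rayleigh quotient: it increases unless they are at equilibrium, and it has finitely many equilibrium values. At bounded weights the noise is not negligible, and we use a submartingale that is linear in $J$. The induction shows that the potential converges on the whole graph, and that its slopes are the growth exponents. No weight grows faster than linearly, so the slopes are at most 1. By duality, the limit is optimal.

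**Example 1.6.** Take the triangle of [MV]. Two nests, with frequencies $\alpha$ and $1-\alpha$, are joined to the food by paths of lengths $\ell_1,\ell_2$, and to each other by a path of length $\ell_3$. Use the multi-city scents.

The only flow that avoids the third side sends each type directly to the food. A certificate for it must equal $\mathbf e_1$ along the first side and $\mathbf e_2$ along the second. It must therefore add up to $\ell_1\mathbf e_1-\ell_2\mathbf e_2$ along the third.

Hence the road between the nests is built if $\ell_3^2<\ell_1^2+\ell_2^2$. If $\ell_3^2>\ell_1^2+\ell_2^2$, the three sides have limiting weights $\sqrt\alpha$, $\sqrt{1-\alpha}$ and $0$. In the net-flow process, the third side then has exponent $\sqrt{\ell_1^2+\ell_2^2}/\ell_3$.

**Example 1.7.** Take $K=d=1$ and $u_1=1$. Then $h^*=\nabla v$, where $v(N_1)=\operatorname{dist}(N_1,F_1)$, $v(F_1)=0$, and
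$$v(x)=\tfrac12\Big(\max_{y\sim x}v(y)+\min_{y\sim x}v(y)\Big)\qquad(x\ne N_1,F_1).$$
Indeed, if this failed at $x$, moving $v(x)$ slightly towards the right-hand side would contradict tightness. So $v$ is the value of the tug-of-war game [PSSW]. In particular, we obtain the growth exponent of every edge in the original process of [KMS1] on series-parallel graphs.

### 1.3 Discussion

**Open problems.** Does Theorem 1.3(i) hold without (H)? What is the law of $\chi$ when there are several optimal networks? Does the round-trip process satisfy an analogue of (iii)? We make no claim about the unmodified processes of [KMS1, MV], beyond Example 1.7.

**Other ant walks.** Reinforcing the whole trace without signs does not find shortest paths in general [KMS2]. Armfield and Mailler [AM] prove that forward-loop-erased ants find shortest paths on simple graphs in which the nest and the food are at distance 2. In the model of Figueiredo and Garetto [FG], the reinforcement depends explicitly on the length of the path. Reinforcement by net transport was suggested by Ito, Johansson, Nakagaki and Tero [IJNT], and explored in simulations by Ma et al. [M+].

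**Deterministic models.** Bonifaci, Mehlhorn and Varma [BMV] prove that the physarum ODE finds shortest paths. For a directed ODE with one commodity, [IJNT] prove convergence to an optimal flow of maximal support and, under a connectivity assumption, to an $\infty$-harmonic potential. This is the closest deterministic precursor of Theorem 1.3.

Euclidean aggregation of commodities appears in Bonifaci et al. [B+] and Lonardi et al. [L+]. The optimisation problem of Definition 1.1, its dual and the Lyapunov function of Section 4 are all in [B+]. That paper proves convergence to the optimum for ODEs with finitely many equilibria, assumed to have distinct Lyapunov values. We need no such assumption.

Logarithmic functionals like the one in Lemma 2.2 are standard in this literature. Tightness is adapted from Sheffield and Smart [SS]. The minimisation of the average commute time was studied by Ghosh, Boyd and Saberi [GBS].

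## 2 Strategy and preliminary results

We first express the mean behaviour of an ant through electrical currents. We then prove two deterministic lemmas, and finally estimate the noise of the net-flow process.

We write $\mathbb E_n$ for conditional expectation given the first $n$ ants, and $\Delta X(n)=X(n+1)-X(n)$. We often omit the argument $n$. Asymptotic statements hold almost surely, and "$n$ large" refers to a random threshold. The letter $C$ denotes a constant, and $\zeta(n)$ denotes the general term of an almost surely convergent series. Both may change from line to line.

We use three standard facts [RS; Wi, Chapter 12]. Here $Y_n$ is determined by the first $n+1$ ants.

- **(M1)** If $Y_n\ge0$, then $\sum Y_n<\infty$ on the event $\{\sum\mathbb E_nY_n<\infty\}$.
- **(M2)** Let the $Y_n$ be square integrable, and put $V_n=\sum_{t<n}\mathbb E_tY_t^2$. Then $\sum_{t<n}(Y_t-\mathbb E_tY_t)$ converges on $\{V_\infty<\infty\}$, and is $o(V_n)$ on the complement.
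- **(M3)** Let $X_n,a_n,a'_n\ge0$ be adapted, with $\mathbb E_n\Delta X_n\le a_n-a'_n$ and $\sum a_n<\infty$. Then $X_n$ has a finite limit and $\sum a'_n<\infty$.

### 2.1 Random walks and conductances

Fix $w\in(0,\infty)^E$. Let $i^k$ be the unit current from $N_k$ to $F_k$, and let $R_k(w)$ be the effective resistance between these vertices. Let $g^w$ be the unique gradient such that $wg^w=(w_eg^w_e)_e$ is a flow. Then
$$w_eg_e^w=\sum_k\alpha_ki^k_eu_k,\qquad |g_e^w|\le C\max_kR_k(w).\tag{1}$$
We define the energy $\mathcal E(w)=\operatorname{val}(g^w)$. The Thomson and Dirichlet principles, applied to each coordinate, give
$$\mathcal E(w)=\sum_ew_e|g^w_e|^2=\min_{f\text{ flow}}\sum_e\frac{|f_e|^2}{w_e}=\max_{h\text{ gradient}}\Big(2\operatorname{val}(h)-\sum_ew_e|h_e|^2\Big).\tag{2}$$
The maximum is attained at $g^w$.

Call $S\subset E$ *connecting* if it contains a path from $N_k$ to $F_k$ for every $k$. If $\{e:w_e\ge\delta\}$ is connecting, then $R_k(w)\le m/\delta$ for all $k$.

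**Lemma 2.1.** *An ant of type $k$ walking with weights $w$, with or without loop-erasure, satisfies $\mathbb E\gamma_e=i^k_e$ and $\mathbb E\gamma_e^2\le3w_eR_k(w)$.*

*Proof.* Write $R=R_k(w)$. Let $\varphi$ be the potential of $i^k$ with $\varphi(F_k)=0$, so that $0\le\varphi\le R$. The walk leaves an endpoint $x$ of $e$ through $e$ on average $w_e\varphi(x)$ times [LP, Chapter 2]. Its mean net number of crossings of $e$ is therefore $i^k_e$, and its mean total number is at most $2w_eR$.

For the loop-erased path, $\gamma_e^2$ is at most this total number. Also, $\gamma$ is the path from $N_k$ to $F_k$ in the tree of first-entrance edges of the unstopped walk. By the Aldous–Broder theorem, this is a spanning tree chosen with probability proportional to the product of its weights. Kirchhoff's theorem then gives $\mathbb E\gamma=i^k$; see [LP, Chapter 4].

For the whole trajectory, decompose $\mathbf 1_e=\nabla\psi+\omega$ orthogonally in $\ell^2(E,w)$. Then $\operatorname{div}(w\omega)=0$ and $\sum_aw_a\omega_a^2\le w_e$. The first property says that the signed sum of $\omega$ along the walk is a martingale. Its final value is $\gamma_e-\psi(N_k)+\psi(F_k)$, so
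$$\operatorname{Var}\gamma_e\le\sum_a2w_aR\,\omega_a^2\le2w_eR.$$
Finally, $(i^k_e)^2\le w_eR$ because $R=\sum_a(i^k_a)^2/w_a$. ∎

### 2.2 Optimal networks and balanced gradients

If $f$ is a flow and $h$ is a gradient with $\max_e|h_e|\le1$, then $\operatorname{val}(h)=\langle f,h\rangle\le\sum_e|f_e|$. We refer to this as weak duality. The case of equality shows that
$$f_e=|f_e|\,h_e\quad\text{for every optimal flow $f$ and every certificate $h$.}\tag{3}$$
In particular, certificates satisfy $|h_e|=1$ on $E^*$.

**Lemma 2.2.** *Let $w(n)\in(0,\infty)^E$ be a bounded sequence whose limit points are optimal networks. Suppose that $\sum_e\chi_e\log w_e(n)$ has a finite limit for every optimal network $\chi$. Then $w(n)$ converges, and its limit has support $E^*$.*

*Proof.* The assumptions force $\liminf w_e(n)>0$ for $e\in E^*$, so every limit point has support $E^*$. Let $\chi,\chi'$ be two limit points. The sequence $\sum_{e\in E^*}(\chi_e-\chi'_e)\log w_e(n)$ converges. Hence $\sum_{e\in E^*}(\chi_e-\chi'_e)(\log\chi_e-\log\chi'_e)=0$, which gives $\chi=\chi'$. ∎

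The next notion describes equilibria at several scales at once. Let $L_1,\dots,L_r$ be disjoint non-empty sets of edges. A gradient $h$ is *balanced on* $(L_1,\dots,L_r)$ if there are real numbers $\mu_1=1,\mu_2,\dots,\mu_r$ and vectors $f^1,\dots,f^r\in(\mathbb R^d)^E$ with the following properties:

- $f^s$ has support exactly $L_s$, and $h_e=\mu_sf^s_e/|f^s_e|$ for $e\in L_s$;
- $f^1$ is a flow;
- for $s\ge2$, $f^s$ is orthogonal to every gradient that vanishes on $L_1\cup\dots\cup L_{s-1}$.

**Lemma 2.3.** *Let $h$ be balanced on $(L_1,\dots,L_r)$, and let $h'$ be a gradient.*

*(a) Suppose that $s\ge2$ and that $h'$ agrees with $h$ on $L_1,\dots,L_{s-1}$ but not on $L_s$. Then $|h'_e|>|\mu_s|$ for some $e\in L_s$.*

*(b) If $h'$ is also balanced on $(L_1,\dots,L_r)$, then $h'=h$ on $L_1\cup\dots\cup L_r$.*

*Proof.* (a) Multiplying $\langle f^s,h'-h\rangle=0$ by $\mu_s$ gives $\sum_e|f^s_e|\langle h_e,h'_e-h_e\rangle=0$. Therefore
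$$\sum_e|f^s_e|\big(|h'_e|^2-\mu_s^2\big)=\sum_e|f_e^s|\,|h'_e-h_e|^2>0.$$

(b) Let $f$ and $f'$ be the flows supported on $L_1$ that correspond to $h$ and $h'$. Then
$$0=\langle f-f',h-h'\rangle=\sum_{e\in L_1}(|f_e|+|f'_e|)\big(1-\langle h_e,h'_e\rangle\big).$$
Since $h_e,h'_e$ are unit vectors, $h=h'$ on $L_1$. If $L_s$ were the first set on which they differ, (a) would give both $|\mu'_s|>|\mu_s|$ and $|\mu_s|>|\mu'_s|$. ∎

By (b), the following deterministic sets are **finite**:

- the set $\mathcal M$ of all numbers $\mu_s$ that occur in a balanced gradient;
- for $S\subset E$, the set $\mathcal H_S$ of restrictions $h|_S$ of gradients that are balanced on some ordered partition of $S$.

### 2.3 The noise in the net-flow process

Until the end of Section 3, we consider the net-flow process and assume (H). We set
$$w(n)=W(n)/n,\qquad g(n)=g^{w(n)},\qquad\mathcal E(n)=\mathcal E(w(n)),\qquad\theta_e(n)=J_e(n)/W_e(n).$$
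The divergence of $J(n)/n$ is obtained from $b$ by replacing each $\alpha_k$ by its empirical frequency, which is $\alpha_k+O(n^{-1/3})$. Thus, uniformly over bounded gradients $h$,
$$\langle J(n),h\rangle/n=\operatorname{val}(h)+O(n^{-1/3}).\tag{4}$$

**Lemma 2.4.** *There is $\delta_0>0$ such that the following hold for $n$ large.*

*(a) The set $\{e:W_e\ge\delta_0n\}$ is connecting. Moreover,*
$$|g_e|\le C,\qquad\mathbb E_n\Delta J_e=W_eg_e/n,\qquad\mathbb E_n|\Delta J_e|^2\le CW_e/n.$$

*(b) $\Delta W_e=\langle\theta_e,\Delta J_e\rangle+r_e$, where $\mathbb E_n|r_e|\le C/n$.*

*(c) If $S$ is connecting and $\phi$ is a gradient, then*
$$\Big|\sum_{e\notin S}\langle J_e,\phi_e\rangle\Big|+\Big|\sum_{e\notin S}W_e\langle g_e,\phi_e\rangle\Big|\le C\max_{e\in S}|\phi_e|\sum_{e\notin S}W_e .$$

*Proof.* (a) If the set is not connecting, then for some $k$ the component $A$ of $N_k$ in this set does not contain $F_k$. We then have $|\sum_{x\in A}\operatorname{div}J(x)|\le m\delta_0n$. By (H), this is impossible for $\delta_0$ small and $n$ large. So $R_k(W(n))\le C/n$, and the other claims follow from (1) and Lemma 2.1.

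(b) For $x,y\in\mathbb R^d$,
$$\Big||x+y|-|x|-\frac{\langle x,y\rangle}{1+|x|}\Big|\le C\,\frac{|y|+|y|^2}{1+|x|}.$$
This is clear for $|x|\le1$. For $|x|>1$, it follows from $0\le|x+y|-|x|-\langle x,y\rangle/|x|\le|y|^2/(2|x|)$. A non-zero $\Delta J_e$ has norm at least $\min_k|u_k|$. Hence $|r_e|\le C|\Delta J_e|^2/W_e$, and (a) concludes.

(c) If $\phi=\nabla v$ vanishes on $S$, then $v(N_k)=v(F_k)$ for all $k$, and both sums are zero. In general, linear algebra provides a gradient $\phi'$ that equals $\phi$ on $S$ and satisfies $\max_E|\phi'_e|\le C\max_S|\phi_e|$. By the first case, we may replace $\phi$ by $\phi'$ in both sums. ∎

For non-empty $T\subset E$, let
$$B_T=\sum_{e\in T}W_e,\qquad\rho_T=\frac1{B_T}\sum_{e\in T}\langle J_e,g_e\rangle,\qquad\sigma_T=\frac1{B_T}\sum_{e\in T}W_e|g_e-\rho_T\theta_e|^2 .$$
The number $\rho_T$ is the growth rate of $T$, and $\sigma_T$ measures its distance from equilibrium. Both are bounded. Since $W_e|\theta_e|^2=W_e+O(1)$,
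$$\sigma_T=\frac1{B_T}\sum_{e\in T}W_e|g_e|^2-\rho_T^2+O(1/B_T).\tag{5}$$

**Lemma 2.5.** *Almost surely, the following hold for all $\varepsilon>0$.*

*(a) $|\Delta J_e(n)|=o(\max(W_e(n),n^\varepsilon))$ for every $e$.*

*(b) For every non-empty $T$ and every $e\in T$, at all times $n$ such that $B_T(n)\ge n^\varepsilon$,*
$$\Delta\log B_T=\frac{\rho_T}n+\zeta(n),\qquad\Delta\frac{J_e}{B_T}=\frac{W_eg_e-\rho_TJ_e}{nB_T}+\zeta(n).\tag{6}$$

*Proof.* It suffices to treat rational $\varepsilon$. For $e\in T$, put $X_e=\Delta J_e/\max(B_T,n^\varepsilon)$. By Lemma 2.4, both $|X_e|^2$ and $|r_e|/\max(B_T,n^\varepsilon)$ have conditional mean $O(n^{-1-\varepsilon})$. They are summable by (M1). Taking $T=\{e\}$ gives (a).

Suppose that $B_T\ge n^\varepsilon$. Then $|\Delta B_T|/B_T\le\sum_{e\in T}|X_e|\to0$. By Taylor's formula, up to absolutely summable errors,
$$\Delta\log B_T=\sum_{a\in T}\langle\theta_a,X_a\rangle,\qquad\Delta\frac{J_e}{B_T}=X_e-\frac{J_e}{B_T}\sum_{a\in T}\langle\theta_a,X_a\rangle .$$
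The coefficients of the $X_a$, multiplied by the indicator of $\{B_T\ge n^\varepsilon\}$, are bounded and adapted. By (M2), replacing each $X_a$ by $\mathbb E_nX_a=W_ag_a/(nB_T)$ produces an error $\zeta(n)$. ∎

## 3 Proof of Theorem 1.3

The main task is to prove that $g(n)$ converges. We do this in Sections 3.1–3.3, and deduce the theorem in Section 3.4.

### 3.1 The edges of linear weight

**Lemma 3.1.** *Almost surely, $B_E(n)/n$ and $\mathcal E(n)$ converge to the same limit $\beta\in(0,\infty)$. Moreover, $\rho_E\to1$, $\sigma_E\to0$, and*
$$\sum_n\frac1n\Big|\frac{B_E(n)}n-\mathcal E(n)\Big|<\infty.$$

*Proof.* Let $q=\sum_ew_e|g_e-\theta_e|^2$. Expanding the square and using (2) and (4), we get
$$q=B_E/n-\mathcal E+O(n^{-1/3}).$$
Lemma 2.4 and (4) give $\mathbb E_n\Delta B_E=\mathcal E+O(n^{-1/3})$. Therefore
$$\mathbb E_n\Delta\frac{B_E}n=\frac{-q+O(n^{-1/3})}{n+1}.$$
By (M3), $B_E/n$ has a finite limit $\beta\ge\delta_0$, and $\sum q(n)/n<\infty$.

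By (6) with $T=E$, we have $|w_e(n')-w_e(n)|=O(\log(n'/n))+o(1)$, uniformly in $n'\ge n$. The maximum formula in (2) and the boundedness of $g$ give the same bound for $\mathcal E$, and hence for $q$. So for each $\delta>0$ there is $\eta>0$ such that, for $n$ large, $q(n)\ge\delta$ implies $q\ge\delta/2$ on $[n,(1+\eta)n]$. Since $\sum q(n)/n<\infty$, we conclude that $q\to0$.

It follows that $\mathcal E\to\beta$. Then (4) gives $\rho_E\to1$, and $\sigma_E\le2nq/B_E+2(1-\rho_E)^2\to0$. ∎

### 3.2 Escape from bounded weights

The next lemma applies at scales where Lemma 2.5 gives no information.

**Lemma 3.2.** *Fix a connecting set $S\ne E$ and a gradient $h$, and let $T=E\setminus S$. Almost surely on the event $\{g(n)|_S\to h|_S\}$, either $g(n)|_T\to0$ or $\liminf\log B_T(n)/\log n>0$.*

*Proof.* Let $G/S$ be the graph obtained by contracting $S$. We identify its oriented simple cycles, loops included, with vectors $\pi\in\{0,\pm1\}^T$. For a gradient $z$, write $z(\pi)=\sum_{e\in T}\pi_ez_e$. Each $\pi$ can be completed to a closed walk in $G$ by edges of $S$. So $z(\pi)$ is a linear function of $z|_S$, and $g(n)(\pi)\to h(\pi)$.

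Since $S$ is connecting, $(Wg)|_T$ is divergence-free on $G/S$. We decompose each of its coordinates $j\le d$ into cycles that follow its direction:
$$(Wg^j)|_T=\sum_\pi a^j_\pi\,\pi,\qquad a^j_\pi\ge0,$$
where $a^j_\pi>0$ implies $\pi_eg^j_e>0$ for all $e\in\pi$. Consequently,
$$\sum_{\pi\ni e}a^j_\pi=W_e|g^j_e|,\qquad\text{and}\qquad g^j(\pi)\ge|g^j_e|\ \text{ if }a^j_\pi>0\text{ and }e\in\pi.\tag{7}$$
If $h(\pi)=0$ for all $\pi$, then (7) gives $g|_T\to0$. Otherwise, define
$$A(n)=\sum_{e\in T}\langle J_e(n),h_e\rangle,\qquad D(n)=\max_{\pi:\,h(\pi)\ne0}\ \min_{e\in\pi}W_e(n)\ge1 .$$
We claim that, for some $c>0$ and $n$ large,
$$\mathbb E_n\Delta A\ge cD/n,\qquad|A|\le CD,\qquad\mathbb E_n(\Delta A)^2\le CD/n.\tag{8}$$

Let $\delta$ be the smallest non-zero value of $|h^j(\pi)|$. For $n$ large, $|g^j(\pi)-h^j(\pi)|\le\delta/(4m)$ for all $j$ and $\pi$. So $a^j_\pi>0$ implies $h^j(\pi)\ge0$. On a cycle that attains $D$, there are an edge $e$ and a coordinate $j$ with $|g^j_e|\ge\delta/(2m)$ and $W_e\ge D$. By (7), each $\pi\ni e$ with $a^j_\pi>0$ has $h^j(\pi)>0$, hence $h^j(\pi)\ge\delta$. Thus
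$$n\,\mathbb E_n\Delta A=\sum_{j'}\sum_\pi a^{j'}_\pi h^{j'}(\pi)\ge\delta W_e|g^j_e|\ge\frac{\delta^2}{2m}D.$$

Next, let $U=\{e\in T:W_e(n)>D(n)\}$. Every cycle of $G/S$ contained in $U$ has $h(\pi)=0$. So there is a gradient $\phi^U$ that vanishes on $S$ and equals $h$ on $U$. We fix one for each of the finitely many possible sets $U$. By Lemma 2.4(c),
$$A=\sum_{e\in T\setminus U}\langle J_e,h_e-\phi^U_e\rangle$$
at both times $n$ and $n+1$. The edges in this sum have $W_e(n)\le D(n)$, which gives the last two bounds in (8).

Let $Q(n)=\sum_{t<n}\mathbb E_t\Delta A(t)$. By (8), $Q(n)\to\infty$ and $\sum_{t<n}\mathbb E_t(\Delta A)^2=O(Q(n))$. By (M2), $A(n)/Q(n)\to1$. Using (8) again, $\Delta Q(n)\ge c'Q(n)/n$ for some $c'>0$ and $n$ large. So $Q$ grows at least like a positive power of $n$. The same holds for $B_T\ge D\ge A/C$. ∎

### 3.3 Induction on the rank

List the edges as $e_1(n),\dots,e_m(n)$ by decreasing weight, breaking ties by a fixed rule. Let
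$$S_i(n)=\{e_1(n),\dots,e_i(n)\},\qquad T_i(n)=\{e_i(n),\dots,e_m(n)\}.$$
We write $B_i,\rho_i,\sigma_i$ for the quantities attached to $T_i(n)$, and set $B_{m+1}=0$. Note that $W_{e_i}\le B_i\le mW_{e_i}$.

Let $P_i$ be the event on which:

- $\liminf\log B_i(n)/\log n>0$;
- for every $j\le i$, $\sigma_j(n)\to0$ and $\rho_j(n)$ converges to some $\lambda_j>0$.

By Lemma 3.1, $P_1$ holds almost surely. We fix an outcome in $P_i$ for which the preceding lemmas hold. We apply Lemma 3.2 to a finite list of pairs $(S,h)$: for each connecting $S\neq E$, one gradient extending each element of $\mathcal H_S$. The rest of the argument is deterministic.

Let $x(n)=B_{i+1}(n)/B_i(n)$. The bound of Lemma 2.5(a) passes to the ordered weights, so $\Delta B_j=o(\max(B_j,n^\varepsilon))$ for all $j$ and $\varepsilon>0$. In one step, the weights in $S_i(n)$ change by factors $1+o(1)$, and the other weights change by $o(W_{e_i})$. Therefore $\Delta x\to0$ and, for $n$ large,
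$$x(n)\le\frac1{4m}\quad\Longrightarrow\quad S_i(n+1)=S_i(n).\tag{9}$$

Call a sequence of times tending to infinity *regular* if, along it, the ranking is constant, $g$ and $\theta$ converge, and all ratios $W_e/W_{e'}$ converge in $[0,\infty]$. Every sequence of times tending to infinity has a regular subsequence. A regular sequence splits $E$ into *layers* $L_1,L_2,\dots$, listed from heaviest to lightest. Two edges are in the same layer when the ratio of their weights has a limit in $(0,\infty)$.

**Lemma 3.3.** *Consider a regular sequence. Let $h$ be the limit of $g$ along it, and let $L_r$ be the layer containing $e_i$. The following hold along the sequence.*

*(a) The gradient $h$ is balanced on $(L_1,\dots,L_r)$, with all $\mu_s>0$ and $\mu_r=\lambda_i$. For $s\le r$ and $e\in L_s$, we have $\theta_e\to h_e/\mu_s$.*

*(b) If $i<m$ and $\lim x>0$, then $\rho_{i+1}\to\lambda_i$ and $\sigma_{i+1}\to0$.*

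*(c) If $i<m$, $x\to0$, $B_{i+1}\to\infty$ and $\sigma_{i+1}\to0$, then $\lim\rho_{i+1}\in\mathcal M$.*

*Proof.* Let $e_j$ be the first edge of a layer $L_s$, and suppose that $B_j\to\infty$ and $\sigma_j\to0$. Put $\mu_s=\lim\rho_j$. Put $f^s_e=\lim J_e/B_j$ for $e\in T_j$, and $f^s_e=0$ otherwise. Then $f^s$ has support $L_s$, and $\theta_e\to f^s_e/|f^s_e|$ on $L_s$. Since $\sigma_j\to0$, we have $h_e=\mu_sf^s_e/|f^s_e|$ on $L_s$.

For $s=1$, Lemma 3.1 shows that $\mu_1=1$ and that $\beta f^1$ is a flow. We replace $f^1$ by this flow. The layer $L_1$ is connecting by Lemma 2.4(a). So for $s\ge2$, Lemma 2.4(c) shows that $f^s$ is orthogonal to the gradients that vanish on the earlier layers.

If $e_{j'}$ is any edge of $L_s$, then $L_s\cap T_{j'}$ carries a proportion $1-o(1)$ of $B_{j'}$. Hence $\rho_{j'}\to\mu_s$ and $\sigma_{j'}\to0$.

By the definition of $P_i$, all this applies to $L_1,\dots,L_r$, which proves (a). In case (b), $e_{i+1}$ belongs to $L_r$. In case (c), $e_{i+1}$ is the first edge of $L_{r+1}$, and the argument applies to that layer too. ∎

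**Lemma 3.4.** *Let $I_p$, $p\ge1$, be intervals of times, possibly unbounded, such that $\min I_p\to\infty$ and $\sup_{I_p}x\to0$.*

*(a) For $p$ large, $S_i(n)$ equals a fixed connecting set $S^p$ for all $n\in I_p$. There is $h^p\in\mathcal H_{S^p}$ such that $g(n)|_{S^p}-h^p\to0$ as $p\to\infty$, uniformly in $n\in I_p$.*

*(b) Suppose also that $i<m$ and that $B_{i+1}(n)\ge n^\varepsilon$ on every $I_p$, for some $\varepsilon>0$. Then, as $p\to\infty$, uniformly for $n\le n'$ in $I_p$,*
$$\rho_{i+1}(n')-\rho_{i+1}(n)=\sum_{t=n}^{n'-1}\frac{\sigma_{i+1}(t)+o(1)}t+o(1).\tag{10}$$

*Proof.* (a) The set is constant by (9). Consider any regular sequence of times $t_p\in I_p$, along a subsequence of values of $p$. Since $x(t_p)\to0$, we have $S^p=L_1\cup\dots\cup L_r$. This set is connecting. By Lemma 3.3(a), the limit of $g(t_p)$ on it belongs to $\mathcal H_{S^p}$.

Extract further, so that $(t_p+1)$ is also regular. This sequence has the same first $r$ layers. By Lemma 2.3(b), $g(t_p+1)$ and $g(t_p)$ have the same limit on $S^p$.

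By compactness, both the distance from $g(n)|_{S^p}$ to $\mathcal H_{S^p}$ and the increment $\Delta g(n)|_{S^p}$ tend to zero uniformly on $I_p$. The sets $\mathcal H_S$ are finite. So, for $p$ large, the nearest point of $\mathcal H_{S^p}$ does not change during $I_p$.

(b) Let $T=E\setminus S^p$. Extend $h^p$ to a gradient $h$ from our finite list, and put $y=B_T^{-1}\sum_{e\in T}\langle J_e,h_e\rangle$. Lemma 2.4(c), applied to $g-h$, gives uniformly on $I_p$
$$y=\rho_T+o(1),\qquad\frac1{B_T}\sum_{e\in T}W_e\langle g_e,h_e\rangle=\frac1{B_T}\sum_{e\in T}W_e|g_e|^2+o(1).$$
By (6) and (5), $\Delta y(t)=(\sigma_T(t)+o(1))/t+\zeta(t)$. Only finitely many series $\sum\zeta(t)$ occur here, so their sums over subintervals of $I_p$ tend to zero uniformly. Summing over $t$ proves (10). ∎

Taking $I_p=[p,\infty)$ gives the following consequence:
$$x\to0\ \Longrightarrow\ S_i(n)\text{ is eventually a fixed connecting set }S,\text{ and }g(n)|_S\text{ converges to a point of }\mathcal H_S.\tag{11}$$

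**Proposition 3.5.** *Let $i<m$. Almost surely on $P_i$, either $P_{i+1}$ holds, or else $x\to0$ and $g(n)\to0$ outside the set $S$ of (11).*

*Proof.* We write $B,\rho,\sigma$ for $B_{i+1},\rho_{i+1},\sigma_{i+1}$, and assume that the second alternative fails. Step 1 adapts the classical argument for Lyapunov functions with few critical values [Be].

**Step 1: no downcrossings.** Fix $\varepsilon>0$ and $a<a'$ with $[a,a']\cap\mathcal M=\varnothing$. We claim that, for $n$ large, there is no $n'>n$ such that
$$\rho(n)>a',\qquad\rho(n')<a,\qquad B(t)\ge t^\varepsilon\ \text{ for all }t\in[n,n').$$

First, $\Delta\rho(t)\to0$ along the times at which $B(t)\ge t^\varepsilon$. To see this, pass to a subsequence along which $x(t)$ converges. If the limit is positive, then $\rho(t)$ and $\rho(t+1)$ both tend to $\lambda_i$, by Lemma 3.3(b). If it is zero, apply (10) to the intervals $[t,t+1]$, with $\varepsilon/2$ in place of $\varepsilon$.

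Suppose that the claim is false. We then obtain intervals $I_p=[n_p,n'_p]$ with $n_p\to\infty$, on which $B(t)\ge t^\varepsilon$ and $\rho\in[a,a']$, and such that $\rho(n_p)\to a'$ and $\rho(n'_p)\to a$. Since $\lambda_i\in\mathcal M$, Lemma 3.3(b) gives $\sup_{I_p}x\to0$. By Lemma 3.3(c), $\inf_{I_p}\sigma$ is bounded away from zero for $p$ large. So (10) gives $\rho(n'_p)-\rho(n_p)\ge-o(1)$, a contradiction.

**Step 2: $B(n)\ge n^\varepsilon$ for some $\varepsilon>0$ and all large $n$.** If $x\to0$, this follows from (11) and Lemma 3.2.

Otherwise, fix $0<\kappa<\min(\limsup x,1/(4m))$. Choose $0<a<a'<\lambda_i$ with $[a,a']\cap\mathcal M=\varnothing$. Choose $0<\varepsilon<a/2$ such that $\kappa B_i(n)\ge n^{3\varepsilon}$ for $n$ large.

Take a large $n$ with $x(n)\ge\kappa$. Then $B(n)\ge n^{3\varepsilon}$, and $\rho(n)>a'$ by Lemma 3.3(b). Suppose that there is a first time $n'>n$ with $B(n')<(n')^\varepsilon$. By Step 1, $\rho\ge a$ on $[n,n']$.

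Let $t-1$ be the last time in $[n,n']$ at which $x\ge\kappa$. Then $t\le n'$ and $B(t)\ge t^{2\varepsilon}$. By (9), the set $T_{i+1}$ is constant on $[t,n']$. Thus (6) gives
$$\log B(n')\ge2\varepsilon\log t+a\log(n'/t)-o(1)\ge2\varepsilon\log n'-o(1).$$
This is a contradiction if $n$ was large enough.

**Step 3: $\rho$ has a positive limit.** The sequence $\rho$ is bounded and $\mathcal M$ is finite. So Steps 1 and 2 show that $\rho$ converges to some $\lambda_{i+1}$. If $\limsup x>0$, then $\lambda_{i+1}=\lambda_i>0$. If $x\to0$, then $T_{i+1}$ is eventually constant, and (6) gives $\lambda_{i+1}=\lim\log B(n)/\log n\ge\varepsilon$.

**Step 4: $\sigma\to0$.** Suppose that $\sigma(n_p)\ge\delta>0$, with $n_p\to\infty$. Fix a small $\eta>0$. Let $n'_p$ be the smaller of $\lceil(1+\eta)n_p\rceil$ and the first time after $n_p$ at which $\sigma<\delta/2$. By Lemma 3.3(b) and $\Delta x\to0$, the intervals $I_p=[n_p,n'_p]$ satisfy the assumptions of Lemma 3.4.

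For $e\in T=E\setminus S^p$, write $\nu_e=W_e/B_T$. The gradient $g(n_p)-g(n'_p)$ is $o(1)$ on $S^p$. By Lemma 2.4(c),
$$\sum_{e\in T}\nu_e(n_p)\big\langle g_e(n_p),\,g_e(n_p)-g_e(n'_p)\big\rangle=o(1).$$
It follows that
$$\sum_{e\in T}\nu_e(n_p)|g_e(n_p)|^2\le\sum_{e\in T}\nu_e(n_p)|g_e(n'_p)|^2+o(1).$$
By (6), $|\nu_e(n'_p)-\nu_e(n_p)|\le C\eta+o(1)$. Using (5) and the convergence of $\rho$, we obtain $\sigma(n'_p)\ge\delta-C\eta-o(1)$.

For $\eta$ small and $p$ large, this forces $n'_p=\lceil(1+\eta)n_p\rceil$. Then (10) gives $\rho(n'_p)-\rho(n_p)\ge\frac\delta2\log(1+\eta)-o(1)$, which contradicts Step 3. ∎

### 3.4 Conclusion

*Proof of Theorem 1.3.* Let $i$ be the largest index for which $P_i$ holds. If $i=m$, then $x=0$. If $i<m$, the second alternative of Proposition 3.5 holds. In both cases, (11) shows that $S_i(n)$ is eventually a fixed set $S$, and $g(n)$ converges to a gradient $h$ that vanishes outside $S$.

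**Exponents.** Let $e\in S$. Then $W_e(n)\ge n^\varepsilon$ for some $\varepsilon>0$ and $n$ large. By Lemma 3.3(a), $h_e\ne0$ and $\theta_e(n)\to h_e/|h_e|$. So $\rho_{\{e\}}=\langle\theta_e,g_e\rangle\to|h_e|$, and (6) gives
$$\log W_e(n)/\log n\to|h_e|.\tag{12}$$

Now let $e\notin S$, so that $\rho_{\{e\}}\to0$, and fix $\varepsilon>0$. By Lemma 2.5(a), any sufficiently late excursion of $W_e(t)$ above $t^\varepsilon$ starts below $2t^\varepsilon$. Summing (6) over the current excursion, if there is one, gives $\log W_e(n)\le(\varepsilon+o(1))\log n$. So (12) holds for every edge.

**Optimality.** Since $W_e(n)=O(n)$, (12) gives $|h_e|\le1$ for all $e$. By Lemma 3.1, $\operatorname{val}(h)=\beta$, and every limit point of $J(n)/n$ is a flow of cost $\beta$. By weak duality, $\beta=\mathrm{Opt}$, these limit points are optimal, and $h$ is a certificate.

**Tightness.** Take a regular sequence. Its first layers $L_1,\dots,L_r$ partition $S$, and $h$ is balanced on them. By (12), $1=\mu_1\ge\dots\ge\mu_r>0$. Let $h'\ne h$ be a certificate. The layer $L_1$ is the support of an optimal flow, so $h'=h$ on $L_1$ by (3).

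Suppose that $h'$ first differs from $h$ on $L_s$. Then $|h_e|\le\mu_s$ wherever they differ, whereas Lemma 2.3(a) gives an edge $e\in L_s$ with $|h'_e|>\mu_s=|h_e|$. If instead $h'=h$ on $S$, then $h$ vanishes wherever they differ. So $h$ is tight. This proves that $h^*$ exists and that $h=h^*$, and (iii) follows.

**Convergence and support.** For $e\in E^*$ we have $|h_e|=1$. Hence $e\in S$, $\theta_e\to h_e$ and $\rho_{\{e\}}\to1$. Set
$$\psi_e=\log w_e+\langle\theta_e,h_e\rangle .$$
The second term compensates for the rotation of the vector $J_e$. By (6) with $T=\{e\}$, for $n$ large,
$$\Delta\psi_e=\frac{\langle g_e,h_e\rangle-1+\rho_{\{e\}}(1-\langle\theta_e,h_e\rangle)}n+\zeta(n)\ge\frac{\langle g_e,h_e\rangle-1}n+\zeta(n).$$
Let $f$ be any optimal flow, and put $\Psi=\sum_{e\in E^*}|f_e|\psi_e$. By (3), $\sum_e|f_e|\langle g_e,h_e\rangle=\langle f,g\rangle=\mathcal E$. Therefore
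$$\Delta\Psi\ge\frac{\mathcal E-\mathrm{Opt}}n+\zeta(n).$$
By (4), $B_E/n\ge\langle J,h\rangle/n=\mathrm{Opt}+O(n^{-1/3})$. Lemma 3.1 then shows that the negative part of $(\mathcal E-\mathrm{Opt})/n$ is summable.

So $\Psi$ is the sum of a non-decreasing sequence and a convergent one. It is bounded above, so it has a finite limit. As $\theta_e\to h_e$, the same holds for $\sum_e|f_e|\log w_e(n)$. The argument is pathwise, and thus covers all optimal flows at once.

By Lemma 2.2, $w(n)$ converges to an optimal network $\chi$ with support $E^*$. Finally, $J_e(n)/n=w_e(n)\theta_e(n)\to\chi_eh_e$ for every $e$. This proves (i) and (ii). ∎

## 4 Proofs of Theorem 1.4 and Corollary 1.5

*Proof of Theorem 1.4.* We use the demand $b$ of the multi-city scents, and now set
$$w(n)=W(n)/\sqrt n,\qquad g(n)=g^{w(n)},\qquad\mathcal E(n)=\mathcal E(w(n)),\qquad\mathcal C(n)=\sum_ew_e(n).$$
Note that $n^{-1/2}\le w_e(n)\le\sqrt2$.

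**Step 1: drift and noise.** Given the type, the two legs of a trip are independent. By Lemma 2.1 and (1),
$$\mathbb E_n[-\gamma_e\gamma'_e]=\sum_k\alpha_k(i^k_e)^2=Z_e|g_e|^2/n .$$
Over a cut separating $N_k$ from $F_k$, we have $\sum_e(i^k_e)^2\ge1/m$. So the sum of the $Z_e$ over this cut has bounded increments, with conditional mean at least $\alpha_k/m$. By (M2), it grows linearly.

Hence $\{e:w_e\ge\delta\}$ is connecting for some $\delta>0$ and all large $n$. It follows that $|g_e|\le C$ and $R_k(W(n))\le C/\sqrt n$. By Lemma 2.1, the conditional probability that $\gamma_e\gamma'_e\ne0$ is at most $CZ_e/n$. The truncation at 1 acts only when $Z_e=1$. Thus, for $n$ large,
$$0\le\mathbb E_n\Delta Z_e-\frac{Z_e|g_e|^2}n\le\frac Cn,\qquad\mathbb E_n|\Delta Z_e|\le\frac{CZ_e}n.\tag{13}$$
Since $\Delta W_e=\Delta Z_e/(2W_e)+O(|\Delta Z_e|/W_e^3)$, we obtain
$$\mathbb E_n\Delta w_e=\frac{w_e(|g_e|^2-1)}{2n}+O(n^{-3/2}),\qquad\mathbb E_n(\Delta w_e)^2=O(n^{-2}).\tag{14}$$
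Summing over $e$ and using (M2) gives
$$\Delta\mathcal C=\frac{\mathcal E-\mathcal C}{2n}+\zeta(n).\tag{15}$$

**Step 2: a Lyapunov function.** Following [B+], let $\mathcal L=\mathcal C+\mathcal E$. Using the flow $w(n)g(n)$ in the minimum formula of (2) at time $n+1$, we get
$$\mathcal E(n+1)\le\sum_e\frac{w_e^2|g_e|^2}{w_e(n+1)}=\sum_e|g_e|^2\Big(w_e-\Delta w_e+\frac{(\Delta w_e)^2}{w_e(n+1)}\Big).$$
By (14),
$$\mathbb E_n\Delta\mathcal L\le-\frac1{2n}\sum_ew_e(|g_e|^2-1)^2+O(n^{-3/2}).$$
By (M3), $\mathcal L$ converges to a limit, which we call $2\beta$. Since $wg$ is a flow,
$$0\le\sum_ew_e(|g_e|-1)^2=\mathcal L-2\sum_e|w_eg_e|\le\mathcal L-2\,\mathrm{Opt}.\tag{16}$$
In particular, $\beta\ge\mathrm{Opt}$.

**Step 3: large slopes force growth.** We claim that, for every edge $e$,
$$\sum_{1\le t<n}\frac{|g_e(t)|^2}t\le\log Z_e(n)+o(\log n).\tag{17}$$
The second-order term in the expansion of $\log Z_e$ is too large when $Z_e$ is bounded, so we modify the logarithm. Fix $\varepsilon\in(0,1)$, and define $\varphi$ on $[1,\infty)$ by $\varphi(1)=0$ and
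$$\varphi'(z)=\frac1{z+1/\varepsilon}+(2-\varepsilon\log z)^+ .$$
Then $\varphi(z)=\log z+O_\varepsilon(1)$, and $|\varphi''(z)|\le2\varepsilon/z$ almost everywhere.

We also have $z\varphi'(z)\ge1-\varepsilon$. For $z\le e^{1/\varepsilon}$ this follows from the second term of $\varphi'$. For $z\ge e^{1/\varepsilon}\ge\varepsilon^{-2}$ it follows from the first. By Taylor's formula and (13), for $n$ large,
$$\mathbb E_n\Delta\varphi(Z_e)\ge\frac{|g_e|^2-C\varepsilon}n,\qquad\mathbb E_n\big(\Delta\varphi(Z_e)\big)^2=O_\varepsilon(1/n),$$
where $C$ does not depend on $\varepsilon$. By (M2), the martingale part of $\varphi(Z_e(n))$ is $o(\log n)$. Summing, and letting $\varepsilon\to0$ along a sequence, proves (17).

**Step 4: optimality.** Consider the gradients
$$\bar g(n)=\frac1{\log n}\sum_{1\le t<n}\frac{g(t)}t.$$
By (15), the partial sums of $(\mathcal E(t)-\mathcal C(t))/t$ are bounded. Since $\mathcal E+\mathcal C\to2\beta$, it follows that $\operatorname{val}(\bar g(n))\to\beta$. By the Cauchy–Schwarz inequality and (17),
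$$|\bar g_e(n)|^2\le\frac{\log Z_e(n)}{\log n}+o(1)\le1+o(1).\tag{18}$$
By weak duality, $\beta\le\mathrm{Opt}$. So $\beta=\mathrm{Opt}$, and every limit point of $\bar g(n)$ is a certificate.

By (16), the cost of the flow $wg$ tends to $\mathrm{Opt}$, and $w_e-|w_eg_e|\to0$. Hence all limit points of $w(n)$ are optimal networks, and $\mathcal C\to\mathrm{Opt}$.

**Step 5: convergence and support.** Let $e\in E^*$. By (3), $|\bar g_e(n)|\to1$, so (18) gives $Z_e(n)=n^{1-o(1)}$. By (13), $\sum_n\mathbb E_n(\Delta Z_e/Z_e)^2<\infty$. Using (13), (M1) and (M2), we obtain
$$\Delta\log w_e=\frac{|g_e|^2-1}{2n}+\zeta(n).$$
For any optimal flow $f$, the inequality $|g_e|^2-1\ge2(|g_e|-1)$ and (16) give
$$\sum_e|f_e|(|g_e|^2-1)\ge2\big(\langle f,g\rangle-\mathrm{Opt}\big)=2(\mathcal E-\mathrm{Opt})\ge\mathcal E-\mathcal C .$$
By (15), the increments of $\sum_e|f_e|\log w_e$ are therefore at least $\Delta\mathcal C+\zeta(n)$. This sum is bounded above and $\mathcal C$ converges, so the sum has a finite limit. Lemma 2.2 concludes the proof. ∎

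*Proof of Corollary 1.5.* For the multi-city scents, $\mathcal E(w)=\sum_k\alpha_kR_k(w)$. The commute time identity [LP, Chapter 2] gives
$$\tau(w)=2\,\mathcal E(w)\sum_ew_e .$$
By (2) and the Cauchy–Schwarz inequality, $\tau(w)\ge2\,\mathrm{Opt}^2$ for all $w$. For both processes, we have shown that $\sum_ew_e(n)$ and $\mathcal E(n)$ converge to $\mathrm{Opt}$. Since $\tau(W(n))=\tau(w(n))$, the result follows. ∎
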